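\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Ab}{\mathbb{A}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\PST}{\mathsf{PST}}
\newcommand{\MPST}{\mathsf{MPST}}
\newcommand{\CI}{\mathsf{CI}}
\newcommand{\RSC}{\mathsf{RSC}_{\mathrm{Nis}}}
\newcommand{\Mul}{\mathsf{M}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\Ztr}{\Zb_{\mathrm{tr}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\newcommand{\rten}{\boxtimes}
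\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Tensor products of reciprocity sheaves]{Tensor products of reciprocity sheaves\\ in characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study multilinear maps between reciprocity sheaves. Over a field of characteristic zero, we show that every such map is compatible with moduli. We deduce that the tensor product of R\"ulling, Sugiyama and Yamazaki is associative, which settles this question in characteristic zero. Reciprocity sheaves then form a closed symmetric monoidal category. We obtain a K\"unneth formula for zero-cycles with modulus and compute the tensor products of sheaves of differential forms.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

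Reciprocity sheaves were introduced by Kahn, Saito and Yamazaki \cite{KSY1,KSY2} in order to extend Voevodsky's theory of motives beyond homotopy invariance. They include all homotopy invariant sheaves with transfers, as well as smooth commutative algebraic groups and sheaves of differential forms. Each section of such a sheaf admits a \emph{modulus}, a divisor that bounds its ramification at infinity. The homotopy invariant theory relies throughout on a tensor product, and one would like to have one in the larger setting. Ivorra and R\"ulling \cite{IR} gave a first construction, for functors defined on points and curves. R\"ulling, Sugiyama and Yamazaki \cite{RSY} then defined a product $T(F_1,\dots,F_n)$ of reciprocity sheaves. It underlies the cancellation theorem of Merici and Saito \cite{MS} and the twists that occur in the work of Binda, R\"ulling and Saito \cite{BRS}. However, it comes only with comparison maps such as
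\[
T\bigl(T(F_1,F_2),F_3\bigr)\longleftarrow T(F_1,F_2,F_3)\longrightarrow T\bigl(F_1,T(F_2,F_3)\bigr).
\]
Whether these are invertible, that is, whether the product is associative, is left open in \cite{RSY,MS}. We know of no earlier answer in any characteristic. The difficulty is that a section of $T(F_1,F_2)$ might admit a smaller modulus than the one inherited from $F_1$ and $F_2$.

The same pattern occurs for algebras over a monoidal monad, where it was analyzed by Aguiar, Haim and L\'opez Franco \cite[Section 3]{AHL}, following Linton \cite{Li}, Kock \cite{Ko} and Hermida \cite{He}. There one starts from the multicategory of multilinear maps. Universal multilinear maps are obtained as quotients of free objects, and they define a colax monoidal structure. Associativity becomes the statement that universal maps are closed under composition. In addition, a criterion of Kock allows one to test multilinearity in one variable at a time.

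We apply this method to reciprocity sheaves. The goal is Theorem \ref{t:main}: over a field of characteristic zero, the product $T$ is associative and defines a closed symmetric monoidal structure. In Section \ref{s:bounded} we describe $T$ by means of universal \emph{bounded} multilinear maps, those under which moduli add. The counterpart of Kock's criterion is Theorem \ref{t:bounded}, which states that every multilinear map is bounded. Its proof occupies Sections \ref{s:conductors} and \ref{s:automatic}. We split a section on a curve into a regular part and polar parts that are homogeneous under scaling. We then show, by degenerating the curve to its tangent line, that the degree of homogeneity bounds the conductor. In Section \ref{s:monoidal} we deduce that universal maps are closed under composition, and we turn to examples: zero-cycles with modulus in Section \ref{ss:kunneth} and differential forms in Section \ref{ss:forms}.

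The closest earlier results concern particular sheaves. Koizumi \cite{Koi} showed that symbols in the additive and multiplicative groups with values in a reciprocity sheaf automatically satisfy relations of Steinberg type. Various products and internal homs involving $\Gm$, $\Ga$ and differential forms are computed in \cite{RSY,MS,BRS}. The purity theorem of R\"ulling and Saito \cite{RS2}, by which a modulus with normal crossings can be detected in codimension one, suggested Theorem \ref{t:bounded} but is not used in its proof. Our tools are classical: the local symbols of Rosenlicht and Serre \cite{Se}, and a form of deformation to the normal cone. We do not settle the question in positive characteristic. Theorem \ref{t:bounded} is false there, as we show in Section \ref{ss:charp}.

\section{Preliminaries}\label{s:preliminaries}

We fix notation and state the results that are used without proof. Our references are \cite{AHL,He} for multicategories, \cite{MVW} for presheaves with transfers, and \cite{KSY2,Sa} for reciprocity sheaves. The ground field $k$ is perfect.

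\subsection{Multicategories}

In a multicategory, a multimap $u:(F_1,\dots,F_n)\to T$ is \emph{universal} if every multimap with the same domain is of the form $g\circ u$ for a unique morphism $g$. The following is \cite[Lemma 1.3]{AHL}, a variant of \cite[Section 9]{He}.

\begin{lemma}\label{l:hermida}
Suppose that each finite sequence of objects is the domain of a universal multimap. The codomains $T(F_1,\dots,F_n)$ define a normal colax monoidal structure on the underlying category. This structure is monoidal if and only if every composite of universal multimaps is universal.
\end{lemma}

The comparison maps of the colax structure are the morphisms that classify these composites. If the multicategory is symmetric, so is the resulting monoidal structure.

\subsection{Presheaves with transfers}\label{ss:pst}

Let $\PST$ be the category of presheaves with transfers on smooth separated $k$-schemes of finite type, and $\Ztr(U)$ the presheaf represented by $U$. A \emph{multimap} $b:(F_1,\dots,F_n)\to H$ is a family of maps
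\[
F_1(U_1)\times\dots\times F_n(U_n)\to H(U_1\times\dots\times U_n)
\]
that are additive, and natural for finite correspondences, in each variable. Equivalently, it is a morphism $F_1\otimes\dots\otimes F_n\to H$, where $\otimes$ is the usual tensor product of $\PST$. When the sections $f_j$ are all defined on the same scheme $S$, we also write $b(f_1,\dots,f_n)$ for the restriction to the diagonal, an element of $H(S)$.

The internal hom of $\PST$ is given by $\iHom(G,H)(S)=\Hom\bigl(G,H(S\times -)\bigr)$. If $H$ is a Nisnevich sheaf, so is $\iHom(G,H)$. Hence a multimap with values in a Nisnevich sheaf extends uniquely to the sheafifications of the $F_j$.

A \emph{function field} is a finitely generated extension $K$ of $k$. We evaluate presheaves on smooth $K$-schemes and on their local rings by passing to the colimit over models. Finite correspondences over $K$ spread out, so they act on these groups. We write $f(\Gamma)$ for the pullback of a section $f$ along a finite correspondence $\Gamma$. In particular, for a zero-cycle on a smooth $K$-scheme,
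\[
f\Bigl(\sum n_x\,x\Bigr)=\sum n_x\Tr_{K(x)/K}f(x).
\]

\subsection{Reciprocity sheaves}\label{ss:reciprocity}

A \emph{pair} $\Xc=(X,D)$ consists of a proper $k$-scheme $X$ and an effective Cartier divisor $D$ such that $X^\circ=X\setminus|D|$ is smooth. The product of $\Xc$ and $\Yc=(Y,E)$ is
\[
\Xc\otimes\Yc=(X\times Y,\ D\times Y+X\times E).
\]

Let $S$ be smooth. An elementary correspondence $Z$ from $\Ab^1\times S$ to $X^\circ$ is \emph{admissible} for $\Xc$ if, on the normalization of its closure in $\Pb^1\times S\times X$, the pullback of $\infty$ is at least the pullback of $D$. Let $\delta Z$ denote the restriction of $Z$ to $0\times S$ minus its restriction to $1\times S$. The presheaf with transfers $h_0(\Xc)$ is the quotient of $\Ztr(X^\circ)$ by the sections $\delta Z$. Directly from the definition,
\begin{equation}\label{eq:admissible}
Z\text{ is admissible for }\Xc\quad\Longrightarrow\quad Z\times\id_{Y^\circ}\text{ is admissible for }\Xc\otimes\Yc.
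\end{equation}

A section $f\in F(X^\circ)$ \emph{has modulus} $\Xc$ if $f(\delta Z)=0$ for all admissible $Z$, that is, if $f:\Ztr(X^\circ)\to F$ factors through $h_0(\Xc)$. The presheaf $F$ \emph{has reciprocity} if each of its sections has a modulus. A \emph{reciprocity sheaf} is a Nisnevich sheaf with transfers that has reciprocity. These form a full subcategory $\RSC$ of $\PST$.

\begin{theorem}\label{t:known}
The following statements hold.
\begin{enumerate}
\item[(i)] Each $h_0(\Xc)$ has reciprocity, and reciprocity is inherited by subobjects, quotients and direct sums in $\PST$.
\item[(ii)] If $F$ has reciprocity, so does its sheafification $F_\Nis$.
\item[(iii)] If $F$ is a reciprocity sheaf and $S$ is smooth and connected, then restriction from $F(S)$ to the generic point is injective.
\end{enumerate}
\end{theorem}

For (i) see \cite[Section 2]{KSY2}. Statement (ii) is \cite[Theorem 0.1]{Sa}. Statement (iii) is the injectivity theorem of \cite{KSY1}, combined with the comparison of definitions in \cite[Section 3]{KSY2}. It extends to smooth schemes over function fields by passage to the colimit. We refer to it as \emph{injectivity}.

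\section{Bounded multimaps}\label{s:bounded}

We introduce a multicategory of reciprocity sheaves, construct its universal multimaps, and identify the resulting colax structure with that of \cite{RSY}. No assumption on the characteristic is needed here.

\subsection{Boundedness and universal multimaps}

A multimap $b:(F_1,\dots,F_n)\to H$ is \emph{bounded} if $b(f_1,\dots,f_n)$ has modulus $\Xc_1\otimes\dots\otimes\Xc_n$ whenever each $f_j$ has modulus $\Xc_j$. Morphisms are bounded, and so are composites of bounded multimaps. Reciprocity sheaves and bounded multimaps thus form a symmetric multicategory $\Mul$, with underlying category $\RSC$.

\begin{proposition}\label{p:universal}
Every sequence of reciprocity sheaves is the domain of a universal multimap
\[
(F_1,\dots,F_n)\to T(F_1,\dots,F_n)
\]
in $\Mul$.
\end{proposition}
\begin{proof}
Let $Q$ be the quotient of $F_1\otimes\dots\otimes F_n$ by the subobject generated by the sections
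\[
(f_1\otimes\dots\otimes f_n)(\delta Z),
\]
where $f_j$ has modulus $\Xc_j$ and $Z$ is admissible for $\Xc_1\otimes\dots\otimes\Xc_n$. Morphisms out of $Q$ are the same as bounded multimaps. Since $Q$ is generated by the sections $f_1\otimes\dots\otimes f_n$, it is a quotient of a direct sum of presheaves $h_0(\Xc_1\otimes\dots\otimes\Xc_n)$. By Theorem \ref{t:known}, $Q_\Nis$ is a reciprocity sheaf. It has the required property.
\end{proof}

By Lemma \ref{l:hermida}, $T$ is a colax monoidal structure on $\RSC$. We have $T(F)=F$, and the empty sequence yields the constant sheaf $\Zb$.

\subsection{The construction of R\"ulling, Sugiyama and Yamazaki}\label{ss:rsy}

We recall some notation from \cite[Section 2]{KSY2}. It is needed only here and in Proposition \ref{p:lifts}.

Let $\MPST$ be the category of additive presheaves on the category of pairs and admissible correspondences, with the convolution product. Let $h_0^\square$ be the reflection onto the subcategory $\CI$ of cube invariant presheaves. The functor $\omega^*:\PST\to\MPST$ given by $(\omega^*H)(\Xc)=H(X^\circ)$ has a strong monoidal left adjoint $\omega_!$. The latter sends $\CI$ to presheaves with reciprocity. Its restriction to $\CI$ has right adjoint $H\mapsto\widetilde H$, where $\widetilde H(\Xc)\subseteq H(X^\circ)$ is the group of sections with modulus $\Xc$. If $H$ has reciprocity, then $\omega_!\widetilde H=H$.

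For $M_1,\dots,M_n$ in $\CI$, set
\[
\langle M_1,\dots,M_n\rangle=\bigl(\omega_!\,h_0^\square(M_1\otimes\dots\otimes M_n)\bigr)_\Nis .
\]
The product of \cite{RSY} is $\langle\widetilde F_1,\dots,\widetilde F_n\rangle$.

\begin{lemma}\label{l:rsy}
Let $H$ be a reciprocity sheaf. Morphisms $\langle M_1,\dots,M_n\rangle\to H$ correspond to those multimaps $(\omega_!M_1,\dots,\omega_!M_n)\to H$ that send $M_1(\Xc_1)\times\dots\times M_n(\Xc_n)$ to sections with modulus $\Xc_1\otimes\dots\otimes\Xc_n$, for all pairs $\Xc_j$. In particular,
\[
\langle\widetilde F_1,\dots,\widetilde F_n\rangle\cong T(F_1,\dots,F_n).
\]
\end{lemma}
\begin{proof}
By adjunction, the morphisms in question correspond to morphisms $M_1\otimes\dots\otimes M_n\to\omega^*H$ with image in $\widetilde H$. Since $\omega_!$ is strong monoidal, morphisms to $\omega^*H$ are multimaps as stated. The condition on the image may be tested on products of sections of the $M_j$, as these generate.
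\end{proof}

The comparison maps of the two constructions also agree, since both are compatible with the epimorphisms from $(F_1\otimes\dots\otimes F_n)_\Nis$.

\section{Conductors}\label{s:conductors}

From now on, except in Section \ref{ss:charp}, the field $k$ has characteristic zero. We review the description of moduli in terms of local symbols. We then show that symbols vary regularly in families, and use this to define the polar part of a section. Throughout this section, $F$ is a reciprocity sheaf.

\subsection{Restriction to curves}

A \emph{curve} is a smooth projective connected curve $C$ over a function field $K$. If it becomes disconnected after an extension of $K$, we work on each component. For a closed point $c$ and $m\geq1$, let $U_c^m$ be the group of rational functions $\varphi$ with $v_c(\varphi-1)\geq m$. For an effective divisor $\mf=\sum m_c\,c$, we write $\varphi\equiv1\bmod\mf$ if $\varphi\in U_c^{m_c}$ at each point of $|\mf|$.

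Let $\Xc=(X,D)$ be a pair. A \emph{test curve} for $\Xc$ is a $k$-morphism $\gamma:C\to X$ from a curve, with image not contained in $|D|$. The next lemma is standard; compare \cite[Section 3]{KSY2}.

\begin{lemma}\label{l:curves}
A section $f\in F(X^\circ)$ has modulus $\Xc$ if and only if $(\gamma^*f)(\dv\varphi)=0$ for every test curve $\gamma$ and every nonzero $\varphi\equiv1\bmod\gamma^*D$.
\end{lemma}
\begin{proof}
Let $Z$ be admissible, with $S$ connected and $K=k(S)$. Let $C$ be the normalization of the closure of $Z_K$. It comes with maps $\theta:C\to\Pb^1_K$ and $\gamma:C\to X$ such that $\theta^*(\infty)\geq\gamma^*D$. Then $\varphi=\theta/(\theta-1)$ is congruent to $1$ modulo $\gamma^*D$, and the generic fiber of $\delta Z$ is $\gamma_*\dv\varphi$. By injectivity, the condition is sufficient.

Conversely, given $\gamma$ and a nonconstant $\varphi$, put $\theta=\varphi/(\varphi-1)$. Then $\theta^*(\infty)\geq\gamma^*D$. The direct image of $\theta^{-1}(\Ab^1_K)$ under $(\theta,\gamma)$ spreads out to a multiple of an admissible correspondence over a model of $K$. Its image under $\delta$ has generic fiber $\gamma_*\dv\varphi$.
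\end{proof}

\subsection{Local symbols}

Let $C$ be a curve and $f\in F(K(C))$. An effective divisor $\mf$ is a \emph{modulus} for $f$ if $f$ is regular off $|\mf|$ and $f(\dv\varphi)=0$ for every function field $K'\supseteq K$ and every nonzero $\varphi\equiv1\bmod\mf$ on $C_{K'}$. Since $f$ is pulled back from a smooth $k$-scheme, Lemma \ref{l:curves} shows that it has a modulus. Any larger divisor is again a modulus.

Given a closed point $c$ and $\varphi\in K(C)^\times$, take a modulus $\mf$ containing $c$. Choose $\psi$ such that $\psi/\varphi\in U_c^{m_c}$ and $\psi\in U_{c'}^{m_{c'}}$ at the other points $c'$ of $|\mf|$. The \emph{local symbol} is
\[
(f,\varphi)_c=-f\bigl(\dv\psi|_{C\setminus|\mf|}\bigr)\in F(K).
\]
It does not depend on the choices, and it has the following properties; see \cite[Chapter III]{Se}, \cite[Section 5]{KSY1} and \cite[Section 4]{RS1}.
\begin{enumerate}
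\item[(S1)] It is additive in $f$ and in $\varphi$. If $f$ is regular at $c$, it equals $v_c(\varphi)f(c)$, where $c$ is regarded as a zero-cycle. The sum of the symbols over all $c$ is zero.
\item[(S2)] It vanishes on $U_c^m$ if some modulus for $f$ has multiplicity $m\geq1$ at $c$. We may therefore allow $\varphi$ to be a formal Laurent series.
\item[(S3)] If $c$ is rational, it is natural with respect to extensions of $K$.
\item[(S4)] If $c'$ is the canonical rational point of $C_{K(c)}$ over $c$, then $(f,\varphi)_c=\Tr_{K(c)/K}(f,\varphi)_{c'}$.
\end{enumerate}
For (S4), one computes the right-hand side with a function $\psi$ that is close to $\varphi$ at $c'$ and close to $1$ at all other points over $|\mf|$. The norm of $\psi$ computes the left-hand side.

Let $m\geq1$. We say that $f$ has \emph{conductor at most $m$} at $c$ if $(f,U_{c'}^m)_{c'}=0$ for every function field $K'\supseteq K$ and every point $c'$ of $C_{K'}$ over $c$. By (S4), it is enough to consider rational points $c'$. \emph{Conductor at most $0$} means that $f$ is regular at $c$. Lemma \ref{l:curves}, together with (S1) and (S2), gives the following.

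\begin{lemma}\label{l:conductor}
A section $f\in F(X^\circ)$ has modulus $\Xc$ if and only if, for every test curve $\gamma$ and every closed point $c$, the conductor of $\gamma^*f$ at $c$ is at most the multiplicity of $c$ in $\gamma^*D$.
\end{lemma}

\subsection{Symbols in families}\label{ss:families}

We fix a curve $C$ over $K$, a rational point $c$ and a uniformizer $\pi\in K(C)$ at $c$. Let $V$ be an affine neighborhood of $c$ on which $\pi$ is regular and has no other zero. We shrink $V$ when necessary. Let $\partial$ be the reduced divisor $C\setminus V$. Products of $K$-schemes are taken over $K$.

Let $M\geq1$. By the Riemann--Roch theorem there is a function $w$ whose only pole is $c$, of order $\nu>M$, such that $w,w\pi,\dots,w\pi^M$ all vanish to order at least $M$ along $\partial$. The function $e=w\pi^\nu$ is regular on $V$, and $e(c)\neq0$.

Let $S$ be a smooth affine $K$-scheme and $q\in\Oc(S)[u]$ a polynomial of degree at most $M$. Then $1+w\,q(\pi)$ is a section of $\Oc(\nu c)$ on $C\times S$ that equals $1$ on $M\partial\times S$. Its zero scheme $Z_q$ is therefore finite and flat over $S$ and contained in $V\times S$. There it is defined by
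\begin{equation}\label{eq:Z}
\pi^\nu+e\,q(\pi)=0.
\end{equation}
If $q(0)$ is invertible, $Z_q$ does not meet $c\times S$. The same construction applies with $S$ replaced by the spectrum of a function field $K'\supseteq K$.

\begin{lemma}\label{l:formula}
Suppose that $f\in F(K'(C))$ has modulus $M(c+\partial)$. Let $q,q'\in K'[u]$ have degree at most $M$ and nonzero constant terms. Then
\[
\bigl(f,q(\pi)/q'(\pi)\bigr)_c=f(Z_{q'})-f(Z_q).
\]
\end{lemma}
\begin{proof}
The function
\[
\psi=\frac{1+w\,q(\pi)}{1+w\,q'(\pi)}=\frac{w^{-1}+q(\pi)}{w^{-1}+q'(\pi)}
\]
is congruent to $1$ modulo $M\partial$ and agrees with $q(\pi)/q'(\pi)$ modulo $U_c^\nu$. Its divisor is $Z_q-Z_{q'}$.
\end{proof}

Let $f\in F(V\setminus c)$ and $q\in\Oc(S)[[u]]^\times$. Choose $M$ so that $M(c+\partial)$ is a modulus for $f$, truncate $q$ at degree $M$, and set
\[
\rho_f(q)=f(Z_1)-f(Z_q)\in F(S).
\]
By Lemma \ref{l:formula}, the value of $\rho_f(q)$ at any point of $S$ with values in a function field is the symbol $(f,q(\pi))_c$. By injectivity, $\rho_f$ is independent of the choices, natural in $S$, and a group homomorphism. If $f$ has conductor at most $m\geq 1$ at $c$, then $\rho_f$ vanishes on $1+u^m\Oc(S)[[u]]$.

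\subsection{Polar parts}

Let $t$ be the coordinate on $\Gm=\mathbb{G}_{m,K}$. We write $\sigma$ for the pullback of sections along $t\mapsto t/2$, both on $\Gm$ and on $\Gm\times V$.

\begin{lemma}\label{l:polar}
Suppose that $f\in F(K(C))$ has conductor at most $m\geq1$ at $c$. Then
\[
f=f'+\sum_{i=0}^{m-1}\pi^*P_i,
\]
where $f'$ is regular at $c$ and $P_i\in F(\Gm)$ satisfies $(\sigma-2^i)^2P_i=0$.
\end{lemma}
\begin{proof}
We may assume that $f\in F(V\setminus c)$ has modulus $\mf=M(c+\partial)$. Let $S=\Spec\Oc_{C,c}$. On $C\times S$, write $\pi$ for the uniformizer on the first factor and $t$ for the same function on the second. Let $\Delta$ be the graph of $S\to C$. It meets $|\mf|\times S$ only at $(c,c)$, and near this point it is defined by $t-\pi$.

Let $R$ be the semilocal ring of $C\times S$ at the closed points of $|\mf|\times S$. Let $I\subseteq R$ be the ideal of $\Delta$, and $J$ that of $\mf\times S$. Choose $\Theta\in I$ whose class in $I/JI$ is $t-\pi$ along $c\times S$ and $1$ along $\partial\times S$. By Nakayama's lemma, $\Theta$ generates $I$. Hence the support of
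\[
\Gamma=\Delta-\dv\Theta
\]
does not meet $|\mf|\times S$. It is thus proper and affine over $S$, and $\Gamma$ is a finite correspondence from $S$ to $V\setminus c$. Put $f'=f(\Gamma)\in F(S)$.

Over the generic point of $S$, the function $\Theta$ is congruent to $1$ modulo $M\partial$ and agrees with $t-\pi$ modulo $U_c^M$. Therefore
\[
(f,t-\pi)_c=-f(\Delta-\Gamma)=f'-f.
\]
The left-hand side is the pullback along $\pi$ of $\rho_f(t-u)\in F(\Gm)$. Now
\[
t-u=t\cdot\prod_{i\geq1}\exp\Bigl(-\frac{u^i}{i\,t^i}\Bigr),
\]
and the product of the factors with $i\geq m$ is killed by $\rho_f$. We obtain the decomposition with
\[
P_0=-\rho_f(t)\quad\text{and}\quad P_i=\rho_f\Bigl(\exp\frac{u^i}{i\,t^i}\Bigr)\quad(1\leq i<m).
\]
For $i\geq1$ we have $\sigma P_i=2^iP_i$. Finally, $(\sigma-1)P_0=\rho_f(2)$ is constant, so it is killed by $\sigma-1$.
\end{proof}

\section{Automatic boundedness}\label{s:automatic}

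We prove that all multimaps between reciprocity sheaves are bounded. The main step is to estimate the conductor of an expression in which polar parts and regular sections occur together. We retain the notation of Section \ref{ss:families}, and let $H$ be a reciprocity sheaf.

\subsection{Weights on the affine line}

Let $\lambda$ be the coordinate on $\Ab^1_K$. We write $\tau$ for the pullback along $\lambda\mapsto2\lambda$, both on $H(\Ab^1_K)$ and on $H(K(\lambda))$.

\begin{lemma}\label{l:weights}
Every $s\in H(\Ab^1_K)$ is annihilated by $\prod_{j=0}^N(\tau-2^j)$ for some $N$.
\end{lemma}
\begin{proof}
Let $z$ be the coordinate on a second projective line, over $K(\lambda)$. The function $1-\lambda/z$ has a simple zero at $\lambda$ and a simple pole at $0$. By (S1) and (S2), for large $N$ we have
\[
s(\lambda)-s(0)=-(s,1-\lambda/z)_\infty=\sum_{j=1}^N\Bigl(s,\exp\frac{\lambda^j}{j\,z^j}\Bigr)_\infty
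\]
in $H(K(\lambda))$. The operator $\tau$ fixes $s(0)$, and by (S3) it multiplies the $j$-th summand by $2^j$. We conclude by injectivity.
\end{proof}

\subsection{Degeneration to the tangent line}

Let $h\in H(\Gm\times V)$. For $\lambda\neq0$, let $h_\lambda$ be the pullback of $h$ along
\[
V\setminus c\to\Gm\times V,\qquad y\mapsto\bigl(\pi(y)/\lambda,\ y\bigr).
\]
We use this both for $\lambda=1$ and for $\lambda$ an indeterminate. In the latter case $h_\lambda$ is defined over $K(\lambda)$. Note that $(\sigma h)_\lambda=h_{2\lambda}$.

Let $p\in K[[t]]$ have constant term $1$. The point of the following lemma is regularity at $\lambda=0$.

\begin{lemma}\label{l:degeneration}
The symbol $\bigl(h_\lambda,p(\pi/\lambda)\bigr)_c\in H(K(\lambda))$ extends to a section in $H(\Ab^1_K)$, whose value at $1$ is $\bigl(h_1,p(\pi)\bigr)_c$.
\end{lemma}
\begin{proof}
Choose $M$ so that $M(c+\partial)$ is a modulus both for $h_\lambda$ and for $h_1$. Take $w$, $\nu$ and $e$ as in Section \ref{ss:families}. We may assume that $p$ is a polynomial of degree at most $M<\nu$. Then
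\[
q(u)=\lambda^\nu p(u/\lambda)
\]
has coefficients in $K[\lambda]$, and the scheme $Z_q\subseteq V\times\Ab^1$ is finite and flat over $\Ab^1$.

Consider the closed subscheme of $\Ab^1_\lambda\times\Ab^1_t\times V$ defined by
\[
\pi=\lambda t,\qquad t^\nu+e\,p(t)=0.
\]
By \eqref{eq:Z}, it projects to $Z_q$, and the projection is an isomorphism over $\lambda\neq0$. The second equation is monic in $t$, so the subscheme is finite over $Z_q$, hence over $\Ab^1_\lambda$. Moreover, $t$ does not vanish on it. Indeed, $t=0$ would force $\pi=0$, so that the point of $V$ is $c$, whereas $e(c)p(0)\neq0$.

The closure of the cycle of its generic fiber is therefore a finite correspondence $\Gamma_p$ from $\Ab^1$ to $\Gm\times V$. Over $\lambda\neq0$,\[
h(\Gamma_p)=h_\lambda(Z_q).
\]
Let $\Gamma_1$ be the correspondence obtained in the same way from the constant polynomial $1$, and apply Lemma \ref{l:formula} with $q'=\lambda^\nu$. We find that
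\[
h(\Gamma_1)-h(\Gamma_p)\in H(\Ab^1_K)
\]
has the required values at the generic point and at $1$.
\end{proof}

\subsection{Homogeneity and conductors}

Let $i\geq0$ and $\ell\geq1$ be integers.

\begin{lemma}\label{l:homogeneous}
Suppose that $h\in H(\Gm\times V)$ satisfies $(\sigma-2^i)^\ell h=0$. Then $h_1$ has conductor at most $i+1$ at $c$.
\end{lemma}
\begin{proof}
The hypothesis is preserved by extensions of $K$, so we need only consider symbols over $K$. Modulo any $U_c^M$, the group $U_c^{i+1}$ is generated by the series $\exp(a\pi^r)$ with $a\in K$ and $r>i$. Fix $r>i$ and regard $a$ as the coordinate on an affine line. It suffices to show that the section
\[
B(a)=\rho_{h_1}\bigl(\exp(au^r)\bigr)\in H(\Spec K[a])
\]
is zero.

Put $K'=K(a)$. For $g\in H(\Gm\times V)$, define
\[
s(g)=\bigl(g_\lambda,\exp(a\pi^r/\lambda^r)\bigr)_c\in H(K'(\lambda)).
\]
This is additive in $g$. By (S3),
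\[
2^r\tau s(g)=2^r\bigl(g_{2\lambda},\exp(2^{-r}a\pi^r/\lambda^r)\bigr)_c=s(\sigma g).
\]
It follows that
\[
(2^r\tau-2^i)^\ell s(h)=0.
\]
On the other hand, $s(h)$ extends to $\Ab^1_{K'}$ by Lemma \ref{l:degeneration}. By Lemma \ref{l:weights}, it is also annihilated by some $\prod_{j=0}^N(\tau-2^j)$.

Since $r>i$, these two polynomials in $\tau$ have no common root. The ideal they generate in $\Zb[\tau]$ thus contains a positive integer $d$, and $d\,s(h)=0$. By injectivity this holds on all of $\Ab^1_{K'}$. Evaluating at $\lambda=1$ gives $d\,B=0$ in $H(K')$, and hence in $H(\Spec K[a])$. Finally, $B$ is additive in $a$, so
\[
B(a)=d\,B(a/d)=0.\qedhere
\]
\end{proof}

\subsection{The conductor of a product}

Let $b:(F_1,\dots,F_n)\to H$ be any multimap between reciprocity sheaves. Let $C$ be a curve and $c$ a closed point, not necessarily rational. Suppose that $f_j\in F_j(K(C))$ has conductor at most $m_j$ at $c$, and that the $m_j$ are not all zero.

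\begin{proposition}\label{p:estimate}
The conductor of $b(f_1,\dots,f_n)$ at $c$ is at most
\[
1+\sum_{j\,:\,m_j>0}(m_j-1).
\]
\end{proposition}
\begin{proof}
By (S4), we may extend $K$ and assume that $c$ is rational. Decompose each $f_j$ with $m_j>0$ according to Lemma \ref{l:polar}. Shrink $V$ so that the regular parts, and the $f_j$ with $m_j=0$, are defined on $V$. By additivity, it suffices to treat a single term of the expansion of $b(f_1,\dots,f_n)$.

After reordering the variables, such a term is of the form
\[
b(\pi^*P^1,\dots,\pi^*P^r,g_{r+1},\dots,g_n).
\]
Here $g_j\in F_j(V)$, while $P^j\in F_j(\Gm)$ satisfies $(\sigma-2^{i_j})^2P^j=0$ for some $0\leq i_j<m_j$. If $r=0$, the term is regular at $c$. Otherwise it equals $h_1$, where
\[
h=b(P^1,\dots,P^r,g_{r+1},\dots,g_n)\in H(\Gm\times V)
\]
is formed by pulling back each argument along the appropriate projection.

By naturality, the map
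\[
\Zb[\sigma]P^1\otimes_{\Zb}\dots\otimes_{\Zb}\Zb[\sigma]P^r\to H(\Gm\times V)
\]
induced by $b$ and the $g_j$ is equivariant for the diagonal action of $\sigma$. On the source, $\sigma$ acts as $\prod_j(2^{i_j}+N_j)$, where the $N_j$ are commuting operators of square zero. Hence
\[
(\sigma-2^{i_1+\dots+i_r})^{r+1}h=0.
\]
By Lemma \ref{l:homogeneous}, the conductor of $h_1$ is at most $1+i_1+\dots+i_r$.
\end{proof}

\begin{theorem}\label{t:bounded}
Over a field of characteristic zero, every multimap between reciprocity sheaves is bounded.
\end{theorem}
\begin{proof}
Suppose that $f_j$ has modulus $\Xc_j=(X_j,D_j)$. Let $\gamma=(\gamma_1,\dots,\gamma_n)$ be a test curve for $\Xc_1\otimes\dots\otimes\Xc_n$, and $c$ a closed point. Let $m_j$ be the multiplicity of $c$ in $\gamma_j^*D_j$. By Lemma \ref{l:conductor}, $\gamma_j^*f_j$ has conductor at most $m_j$ at $c$. We have
\[
\gamma^*b(f_1,\dots,f_n)=b(\gamma_1^*f_1,\dots,\gamma_n^*f_n).
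\]
This section is regular at $c$ if all $m_j$ are zero. Otherwise, its conductor is at most $m_1+\dots+m_n$, by Proposition \ref{p:estimate}. This sum is the multiplicity of $c$ in the pullback of the divisor of $\Xc_1\otimes\dots\otimes\Xc_n$. We conclude by Lemma \ref{l:conductor}.
\end{proof}

Thus $T(F_1,\dots,F_n)$ is the universal reciprocity sheaf that receives a morphism from $F_1\otimes\dots\otimes F_n$. The moduli of the factors play no role in this description.

\subsection{Example: positive characteristic}\label{ss:charp}

Theorem \ref{t:bounded} fails over every perfect field of characteristic $p>0$. Let $q\geq3$ be a power of $p$ and $\Xc=(\Pb^1,2\infty)$. The coordinate $x\in\Ga(\Ab^1)$ has modulus $\Xc$. So does $x^q$, because raising to the $q$-th power is an endomorphism of $\Ga$ in $\PST$.

Suppose that multiplication $(\Ga,\Ga)\to\Ga$ were bounded. Then $x^qy$ would have modulus $\Xc\otimes\Xc$. We restrict to the diagonal and apply the necessity part of Lemma \ref{l:curves}, whose proof does not depend on the characteristic. The function $\varphi=1-x^{-(q+1)}$ is congruent to $1$ modulo $4\infty$, so $x^{q+1}$ would vanish on $\dv\varphi$. But its value there is
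\[
\sum_{\zeta^{q+1}=1}\zeta^{q+1}=q+1=1.
\]

This example does not decide whether $T$ is associative in characteristic $p$.

\section{The monoidal structure}\label{s:monoidal}

We show that universal multimaps are closed under composition. With Theorem \ref{t:bounded} at hand, this follows from the existence of internal homs, by the familiar argument for closed categories; compare Day's reflection theorem \cite{Da}. We end with two examples.

\subsection{Internal homs}

Let $G$ and $H$ be reciprocity sheaves. Let $[G,H]$ be the sum of all subobjects of $\iHom(G,H)$ in $\PST$ that have reciprocity. By Theorem \ref{t:known}(i), it has reciprocity and contains every section that admits a modulus. Its sheafification is a subobject of the sheaf $\iHom(G,H)$, and has reciprocity by Theorem \ref{t:known}(ii). Hence $[G,H]$ is itself a reciprocity sheaf.

\begin{lemma}\label{l:closed}
There is a bijection
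\[
\Mul(F_1,\dots,F_n,G;H)\cong\Mul(F_1,\dots,F_n;[G,H])
\]
that is compatible with precomposition by multimaps in the variables $F_j$.
\end{lemma}
\begin{proof}
By Theorem \ref{t:bounded}, each side consists of all multimaps with the given domain and codomain. Multimaps $b:(F_1,\dots,F_n,G)\to H$ correspond to multimaps $b':(F_1,\dots,F_n)\to\iHom(G,H)$, compatibly with precomposition. We have to show that $b'$ takes values in $[G,H]$.

Suppose that $f_j$ has modulus $\Xc_j$, and put $\Xc=\Xc_1\otimes\dots\otimes\Xc_n$. We claim that $v=b'(f_1,\dots,f_n)$ has modulus $\Xc$. Let $Z$ be admissible for $\Xc$, and let $g$ be a section of $G$, with modulus $\Yc$. The value of $v(\delta Z)$ on $g$ is
\[
b(f_1,\dots,f_n,g)\bigl(\delta(Z\times\id_{Y^\circ})\bigr).
\]
This is zero by \eqref{eq:admissible}, since $b(f_1,\dots,f_n,g)$ has modulus $\Xc\otimes\Yc$. Thus $v(\delta Z)=0$.
\end{proof}

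\subsection{Composition of universal multimaps}

\begin{proposition}\label{p:composition}
Every composite of universal multimaps in $\Mul$ is universal.
\end{proposition}
\begin{proof}
Let $u:(F_1,\dots,F_n)\to T$ be universal. We claim that, for all reciprocity sheaves $G_1,\dots,G_l$ and $H$, precomposition with $u$ is a bijection
\[
\Mul(T,G_1,\dots,G_l;H)\to\Mul(F_1,\dots,F_n,G_1,\dots,G_l;H).
\]
For $l=0$ this is universality. For $l>0$, Lemma \ref{l:closed} identifies the map with the one for $G_1,\dots,G_{l-1}$ and $[G_l,H]$, and the claim follows by induction.

By symmetry, the claim holds with $T$ in any position. Now let $v$ and $u_1,\dots,u_r$ be universal and composable. Precomposition with $v\circ(u_1,\dots,u_r)$ is precomposition with $v$, followed by precomposition with each $u_j$ in turn. All of these maps are bijections.
\end{proof}

\subsection{The tensor product of reciprocity sheaves}

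We can now state the main result. Write $F\rten G=T(F,G)$.

\begin{theorem}\label{t:main}
Let $k$ be a field of characteristic zero. All comparison maps of the product of R\"ulling, Sugiyama and Yamazaki are isomorphisms. In particular,
\[
(F_1\rten F_2)\rten F_3\cong T(F_1,F_2,F_3)\cong F_1\rten(F_2\rten F_3).
\]
The category $(\RSC,\rten,\Zb)$ is symmetric monoidal and closed, with internal hom $[-,-]$.
\end{theorem}
\begin{proof}
By Lemma \ref{l:rsy}, the product in question is the colax structure defined by the universal multimaps of $\Mul$. It is monoidal by Proposition \ref{p:composition} and Lemma \ref{l:hermida}, and symmetric because $\Mul$ is. Lemma \ref{l:closed} gives
\[
\Hom(F\rten G,H)\cong\Hom(F,[G,H]).\qedhere
\]
\end{proof}

In particular, $\rten$ preserves colimits in each variable. It can also be computed from arbitrary cube invariant lifts of the factors, in place of the lifts $\widetilde F_j$.

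\begin{proposition}\label{p:lifts}
For all $M_1,\dots,M_n$ in $\CI$,
\[
\langle M_1,\dots,M_n\rangle\cong(\omega_!M_1)_\Nis\rten\dots\rten(\omega_!M_n)_\Nis .
\]
\end{proposition}
\begin{proof}
By the adjunction of Section \ref{ss:rsy}, the image of a section in $M_j(\Xc)$ has modulus $\Xc$ in $(\omega_!M_j)_\Nis$. By Theorem \ref{t:bounded}, the condition in Lemma \ref{l:rsy} then holds for every multimap. Hence both sides represent the same functor on $\RSC$.
\end{proof}

\subsection{Example: zero-cycles with modulus}\label{ss:kunneth}

The value of $h_0(\Xc)_\Nis$ on a function field $K$ is the Chow group of zero-cycles with modulus of $(X_K,D_K)$. These sheaves play the role of the free algebras of \cite{AHL}, and the following K\"unneth formula corresponds to the fact that the free algebra functor is strong monoidal.

\begin{proposition}
For all pairs $\Xc$ and $\Yc$,
\[
h_0(\Xc)_\Nis\rten h_0(\Yc)_\Nis\cong h_0(\Xc\otimes\Yc)_\Nis .
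\]
\end{proposition}
\begin{proof}
Let $H$ be a reciprocity sheaf. A morphism from the left-hand side to $H$ is a multimap $(h_0(\Xc),h_0(\Yc))\to H$. This is the same as a section $h\in H(X^\circ\times Y^\circ)$ that vanishes on $\delta Z\times\id$ and $\id\times\delta Z'$, for all $Z$ admissible for $\Xc$ and $Z'$ admissible for $\Yc$.

By \eqref{eq:admissible}, any section with modulus $\Xc\otimes\Yc$ has this property. Conversely, $h$ is the value of the multimap on the two tautological sections, which have moduli $\Xc$ and $\Yc$. By Theorem \ref{t:bounded}, $h$ has modulus $\Xc\otimes\Yc$.
\end{proof}

The proof shows that a modulus on a product can be tested in each variable separately, as in Kock's criterion. Every reciprocity sheaf is the cokernel of a morphism between direct sums of sheaves $h_0(\Xc)_\Nis$. The product of any two is therefore obtained from this formula by passing to cokernels, as in Linton's construction.

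\subsection{Example: differential forms}\label{ss:forms}

Let $\Omega^n$ be the sheaf of absolute K\"ahler differentials of degree $n$, so that $\Omega^0=\Ga$. In characteristic zero, it is shown in \cite{RSY} that
\[
T(\Ga,\underbrace{\Gm,\dots,\Gm}_{n})\cong\Omega^n,
\]
and that $T(\Ga,\Ga)$ is the sheaf of functions on the first infinitesimal neighborhood of the diagonal. The latter is identified with $\Ga\oplus\Omega^1$ by the multimap $(a,a')\mapsto(aa',a\,da')$. In view of Theorem \ref{t:main}, these results may be written as
\[
\Omega^n\cong\Ga\rten\Gm^{\rten n}\quad\text{and}\quad\Ga\rten\Ga\cong\Ga\rten(\Zb\oplus\Gm).
\]
Associativity now determines all products of these sheaves. For $r\geq1$ and $N=n_1+\dots+n_r$,
\[
\Omega^{n_1}\rten\dots\rten\Omega^{n_r}\cong\Ga\rten\Gm^{\rten N}\rten(\Zb\oplus\Gm)^{\rten(r-1)}\cong\bigoplus_{j=0}^{r-1}\bigl(\Omega^{N+j}\bigr)^{\oplus\binom{r-1}{j}}.
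\]
In particular, $\Omega^m\rten\Omega^n\cong\Omega^{m+n}\oplus\Omega^{m+n+1}$.

\end{document}
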